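\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{hyperref}
\theoremstyle{remark}
\newtheorem{assumptions}{Assumptions}[section]
\newtheorem{remark}[assumptions]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[assumptions]{Theorem}
\newtheorem{proposition}[assumptions]{Proposition}
\newtheorem{lemma}[assumptions]{Lemma}
\newtheorem{corollary}[assumptions]{Corollary}
\addtokomafont{disposition}{\normalfont\scshape}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Pt}{\mathscr{P}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Wb}{\overline{W}}
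\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\fbox{\textsf{Step #1.}}\ }
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\LARGE Trajectorial Otto calculus for rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small\noindent\textsc{Abstract.}
Karatzas, Schachermayer and Tschiderer described the dissipation of relative entropy along the time-reversed paths of a Langevin--Smoluchowski diffusion with a smooth potential, and of its perturbations by smooth, compactly supported gradient fields. We prove their trajectorial theorems for Borel potentials $\Psi\ge0$, subject only to closability of the energy form, and for all feedback perturbations of finite energy. We then determine how large a rough potential may be if the Fokker--Planck flow is to remain the steepest descent of the entropy in Wasserstein space. Suppose that, locally, $\sum_m\|\e^{\Psi}\|_{L^m}^{-1}=\infty$. Then every curve of finite action is the flow of marginals of such a perturbation, the trajectorial identity holds along each of these curves, and the Fokker--Planck flow is steepest among all curves. In dimension $n\ge2$, no weaker bound on these norms suffices.

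\medskip\noindent\textit{MSC 2020:} 60H30, 60J46, 60J60, 49Q22, 46E35

\noindent\textit{Keywords and phrases:} Relative entropy, Fisher information, Wasserstein distance, time reversal, Dirichlet forms, Carleman's condition
\end{abstract}

\section{Introduction}

We extend the trajectorial approach of Karatzas, Schachermayer and Tschiderer \cite{KST} to potentials and perturbations without regularity. We also find the exact size condition under which this approach still yields the steepest descent property of Jordan, Kinderlehrer and Otto \cite{JKO}. Our notation follows \cite{KST}, and theorem numbers refer to its version of March 2020.

The objects of study are the Fokker--Planck equation and the associated diffusion,
\begin{equation}\label{fp}
\partial_tp=\dv(p\nabla\Psi)+\tfrac12\Delta p,\qquad \mathrm{d}X(t)=-\nabla\Psi(X(t))\dd t+\mathrm{d}W(t).
\end{equation}
Let $\Q$ be the measure on $\R^n$ with density $q=\e^{-2\Psi}$. The likelihood ratio $\ell=p/q$ solves $q\,\partial_t\ell=\frac12\dv(q\nabla\ell)$, an equation which contains no derivative of $\Psi$. The same is true of the conclusion of \cite[Theorem 3.6]{KST}: in reversed time, $\log\ell(t,X(t))$ is a martingale plus the cumulative Fisher information.

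That theorem nevertheless assumes a smooth potential, a coercivity condition, and regularity of $p$. Its perturbed version \cite[Theorem 3.8]{KST} allows an additional drift $-\nabla B$ with $B\in\Cc$. The passage to the Wasserstein distance requires a further tangency condition, and \cite[Remark 1.4]{KST} asks whether this condition is automatic. We work instead under the following hypotheses, where $\Pt$ denotes the set of probability measures on $\R^n$ with finite second moment.

\begin{assumptions}[\textsf{For the trajectorial results}]\label{A1}\
\begin{enumerate}[label=(\roman*)]
\item The potential $\Psi\colon\R^n\to[0,\infty]$ is a Borel function.
\item The gradient is closable: if $f_j\in\Cc$, $f_j\to0$ and $\nabla f_j\to g$ in $L^2(\Q)$, then $g=0$.
\item The initial distribution belongs to $\Pt$ and has finite entropy relative to $\Q$.
\end{enumerate}
\end{assumptions}

\begin{assumptions}[\textsf{For the Wasserstein distance}]\label{A2}
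Besides (i)--(iii), we require Carleman's condition:
\begin{enumerate}[label=(\roman*),start=4]
\item Every point of $\R^n$ lies in an open ball $B$ such that
$\displaystyle\sum_{m\ge1}\frac{1}{\|\e^{\Psi}\|_{L^m(B,\mathrm{d}x)}}=\infty$.
\end{enumerate}
\end{assumptions}

\begin{remark}\label{rem1}
Condition (ii) is what gives \eqref{fp} a meaning. It holds if $\e^{2\Psi}$ is locally integrable on an open set which carries $\Q$, because convergence in $L^2(\Q)$ then implies local $L^1$-convergence on that set. In particular, (iv) implies (ii).

Condition (iv) holds for every locally bounded $\Psi$, hence for every potential considered in \cite{KST}. More generally, it holds if $\exp(\varepsilon\,\e^{\Psi})$ is locally integrable for some $\varepsilon>0$, since the norms are then $O(m)$.
\end{remark}

\subsection{Preview}

Section \ref{s2} describes the diffusion and its perturbations. Section \ref{s3} states the results, first in aggregate form: steepest descent under (iv) in Theorem \ref{T1}, and the optimality of (iv) in Theorem \ref{T2}. The trajectorial Theorems \ref{T3} and \ref{T4} follow, and Theorem \ref{T1} is deduced from them by taking expectations. Theorem \ref{T3} is proved in Section \ref{s4} and Theorem \ref{T4} in Section \ref{s5}. Section \ref{s6} contains the counterexamples.

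\section{The stochastic approach}\label{s2}

Let $\D\subset L^2(\Q)$ be the domain of the closure of the gradient. It contains the compactly supported Lipschitz functions, and the product and chain rules hold in it. For locally bounded $\Psi$ it is the usual weighted Sobolev space. Let $L$ be the self-adjoint operator with $\int f\,Lg\dd\Q=-\frac12\int\ip{\nabla f}{\nabla g}\dd\Q$. For smooth $\Psi$ it acts as $\frac12\Delta-\ip{\nabla\Psi}{\nabla}$.

For $P=\ell\,\Q\in\Pt$, the relative entropy and the relative Fisher information are
\[
H(P\,|\,\Q)=\int\ell\log\ell\dd\Q,\qquad I(P\,|\,\Q)=4\int\big|\nabla\sqrt\ell\,\big|^2\dd\Q=\int|a|^2\dd P .
\]
Here $a=\nabla\log\ell:=2\nabla\sqrt\ell/\sqrt\ell$ is the \emph{score}, and $I=\infty$ unless $\sqrt\ell\in\D$. Both quantities are $+\infty$ if $P\not\ll\Q$. Since $q\le1$, the negative part of $\log\ell$ is $P$-integrable \cite[Appendix C]{KST}.

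We recall some facts from \cite[Chapters 5 and 7]{FOT}. The form above is a regular, strongly local Dirichlet form on the support of $\Q$. It is conservative because $\Q$ has polynomial volume growth \cite[Theorem 4]{Stu}. Fix $T>0$, and let $\QQ$ be the $\sigma$-finite law on $\mathcal{C}([0,T];\R^n)$ of the associated diffusion $X$ started from $\Q$. It is Markovian, stationary, and invariant under time reversal. We write $\F(s,t)$ for the augmented $\sigma$-algebra generated by $X(u)$, $s\le u\le t$. The forward filtration is $(\F(0,t))_t$ and the backward filtration is $(\F(t,T))_t$.

The martingale part $W$ of $X$ in Fukushima's decomposition is an additive functional and a standard Brownian motion, independent of $X(0)$. For $f\in\D$, the process $f(X)$ is the sum of $f(X(0))$, of $\int\ip{\nabla f(X)}{\mathrm{d}W}$ and of a term of zero energy. For $f\in\dom L$,
\begin{equation}\label{ito}
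f(X(t))-f(X(s))=\int_s^t\ip{\nabla f(X)}{\mathrm{d}W}+\int_s^tLf(X)\dd u .
\end{equation}
Let $\Wb$ be the Brownian motion obtained in the same way from the reversed path. By $\int_s^t\ip{\xi}{\mathrm{d}\Wb}$ we mean the It\^o integral in reversed time, running from $t$ down to $s$. The Lyons--Zheng formula \cite[Theorem 5.7.1]{FOT}, valid for $f\in\D$ and for the coordinate functions, reads
\begin{equation}\label{lz}
f(X(t))-f(X(s))=\tfrac12\int_s^t\ip{\nabla f(X)}{\mathrm{d}W}-\tfrac12\int_s^t\ip{\nabla f(X)}{\mathrm{d}\Wb}.
\end{equation}

By Girsanov's theorem (see Subsection \ref{s41}), each probability measure $\PP^\beta\ll\QQ$ has a predictable drift $\beta$ such that $W^\beta=W+\int_0^\cdot\beta\dd u$ is a $\PP^\beta$-Brownian motion. We call $\PP^\beta$ a \emph{perturbation} if its initial distribution satisfies (iii) and
\[
\E_{\PP^\beta}\int_0^T|\beta(t)|^2\dd t<\infty .
\]
It is a \emph{feedback perturbation} if $\beta(t)=\beta(t,X(t))$ for a Borel vector field $\beta$. Every bounded Borel field defines one. For smooth $\Psi$, this means $\mathrm{d}X=-(\nabla\Psi+\beta)\dd t+\mathrm{d}W^\beta$.

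The marginals of $\PP^\beta$ are denoted by $P^\beta(t)=\ell^\beta(t,\cdot)\,\Q$. The choice $\beta=0$ gives the Langevin--Smoluchowski diffusion $\PP$ and the \emph{Fokker--Planck flow} $P(t)$.

\section{The theorems}\label{s3}

The tangent space at $\mu\in\Pt$ is the closure of $\{\nabla f:f\in\Cc\}$ in $L^2(\mu;\R^n)$. We use the following facts \cite[Theorem 8.3.1, Proposition 8.4.5]{AGS08}. A curve $\mu(\cdot)$ which is absolutely continuous for the Wasserstein distance $W_2$, with metric speed $|\mu'|\in L^2(0,T)$, solves
\begin{equation}\label{ce}
\partial_t\mu+\dv(v\mu)=0
\end{equation}
for exactly one field $v$ of finite energy that is tangent at almost every time. This \emph{tangent velocity} satisfies $\|v(t)\|_{L^2(\mu(t))}=|\mu'|(t)$. Conversely, a weakly continuous solution of \eqref{ce} in $\Pt$, with any $v$ of finite energy, is absolutely continuous and satisfies $|\mu'|(t)\le\|v(t)\|_{L^2(\mu(t))}$.

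We say that an absolutely continuous curve has \emph{finite action} if $H(\mu(0)\,|\,\Q)<\infty$ and
\[
\mathcal{A}(\mu):=\int_0^T\Big(|\mu'|^2(t)+\tfrac14\,I(\mu(t)\,|\,\Q)\Big)\dd t<\infty .
\]

\begin{theorem}[\textsf{Steepest descent among all curves}]\label{T1}
Under Assumptions \ref{A2}, the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The score of every $P\in\Pt$ with finite Fisher information is tangent at $P$.
\item Along a curve of finite action, with score $a$ and tangent velocity $v$, the entropy is absolutely continuous with derivative $\ip{a}{v}_{L^2(\mu(t))}$. Hence
\begin{equation}\label{edp}
H(\mu(T)\,|\,\Q)-H(\mu(0)\,|\,\Q)+\mathcal{A}(\mu)=\int_0^T\big\|v+\tfrac12a\big\|^2_{L^2(\mu(t))}\dd t\ge0 .
\end{equation}
This expression vanishes if and only if $\mu$ is the Fokker--Planck flow started from $\mu(0)$.
\item Every absolutely continuous curve with $H(\mu(0)\,|\,\Q)<\infty$ satisfies
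\begin{equation}\label{ug}
\big|H(\mu(T)\,|\,\Q)-H(\mu(0)\,|\,\Q)\big|\le\int_0^T\sqrt{I(\mu(t)\,|\,\Q)}\;|\mu'|(t)\dd t .
\end{equation}
The Fokker--Planck flow attains equality: for almost every $t$, its speed is $\frac12\sqrt{I(P(t)\,|\,\Q)}$ and its entropy has derivative $-\frac12I(P(t)\,|\,\Q)$.
\end{enumerate}
\end{theorem}

Part (a) answers the question in \cite[Remark 1.4]{KST}. Their tangency condition holds at every time at which the velocity field is square-integrable.

\begin{theorem}[\textsf{Carleman's condition is optimal}]\label{T2}
Let $n\ge2$, and let $(\kappa_m)_{m\ge1}$ be a non-decreasing positive sequence with $\sum_m1/\kappa_m<\infty$. There is a Borel potential $\Psi\ge0$ such that
\[
\|\e^\Psi\|_{L^m(B)}\le C_B\,\kappa_m\qquad\text{for every ball $B$ and every $m\ge1$,}
\]
and there is a Lipschitz curve of finite action, on some interval $[0,T]$, such that
\[
H(\mu(0)\,|\,\Q)-H(\mu(T)\,|\,\Q)>\mathcal{A}(\mu)\ge\int_0^T\sqrt{I(\mu(t)\,|\,\Q)}\;|\mu'|(t)\dd t .
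\]
In particular, both \eqref{edp} and \eqref{ug} fail.
\end{theorem}

Thus, for $n\ge2$, a non-decreasing bound $\kappa_m$ on the local norms of $\e^\Psi$ guarantees steepest descent \emph{if and only if} $\sum_m1/\kappa_m=\infty$. The threshold is doubly exponential. Local integrability of $\exp(\varepsilon\e^\Psi)$ suffices. Local integrability of $\exp(\e^{c\Psi})$ for all $c<1$ does not, as the choice $\kappa_m=m\log^2(m+1)$ shows.

For semiconvex potentials, Theorem \ref{T1} belongs to the theory of \cite{AGS08}. For Lebesgue measure on smooth non-convex domains, see \cite{LS,CFM}. On general metric measure spaces, \cite{AGS14} obtains the upper bound for the speed of the heat flow. It identifies this flow with the gradient flow of the entropy under a semicontinuity hypothesis on the slope.

Zhikov \cite{Zhi13} (see also \cite{APS}) proved that smooth functions are dense in the Sobolev space with weight $q$ under a condition which for $q\le1$ reads $\liminf_m\|\e^\Psi\|_{L^m}/m<\infty$. We borrow his tool, Lipschitz truncation. Our problem is different, because the relevant weight is $\ell q$ and the factor $\ell$ obeys no such bound. The example for Theorem \ref{T2} builds on ideas from \cite{Zhi98,BDS}. The square roots of its densities lie in $\D$, so their Fisher information is the same whether gradients are defined by closure or in the sense of distributions.

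\subsection{Main results}

Integrands such as $a$ and $\beta$ are evaluated at $(u,X(u))$.

\begin{theorem}[\textsf{Trajectorial dissipation of entropy}]\label{T3}
Under Assumptions \ref{A1}, let $\PP^\beta$ be a feedback perturbation. Its marginals have finite entropy and form a curve of finite action, which solves \eqref{ce} with $v=-\frac12a-\beta$, where $a=\nabla\log\ell^\beta$. The process defined in reversed time by $\mathrm{d}\Wb{}^\beta=\mathrm{d}\Wb-(a+\beta)\dd u$ is a $\PP^\beta$-Brownian motion of the backward filtration. For each $t\in[0,T]$ we have, $\PP^\beta$-almost surely,
\begin{equation}\label{main}
\log\ell^\beta(t,X(t))-\log\ell^\beta(T,X(T))=M^\beta(t)+F^\beta(t)+A^\beta(t),
\end{equation}
where
\begin{gather*}
M^\beta(t)=\int_t^T\ip{a}{\mathrm{d}\Wb{}^\beta},\qquad F^\beta(t)=\tfrac12\int_t^T|a|^2\dd u,\\
A^\beta(t)=\int_t^T\ip{\beta}{\mathrm{d}W}+\int_t^T\ip{\beta}{\mathrm{d}\Wb}.
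\end{gather*}
The process $M^\beta$ is a square-integrable backward martingale with quadratic variation $2F^\beta$. The process $A^\beta$ is continuous and has zero quadratic variation, and $\E_{\PP^\beta}A^\beta(t)=\E_{\PP^\beta}\int_t^T\ip{a}{\beta}\dd u$.
\end{theorem}

\begin{remark}
For $\beta=0$ we have $A^\beta=0$, and \eqref{main} is the conclusion of \cite[Theorem 3.6]{KST}. For smooth $\Psi$ and $\beta=\nabla B$ with $B\in\Cc$, formula \eqref{ito} and its time reversal give
\[
A^\beta(t)=-2\int_t^TLB(X)\dd u=\int_t^T\big(\ip{\beta}{2\nabla\Psi}-\dv\beta\big)(X)\dd u .
\]
This recovers \cite[Theorem 3.8]{KST}.

In general $A^\beta$ has infinite variation, so the entropy process is not a semimartingale. Take $n=1$, $\Psi=0$, a positive initial density, and $\beta=B'$ with $B$ Lipschitz and compactly supported. By \eqref{lz}, finite variation of $A^\beta$ would make $B(X)$ a semimartingale. This forces $B$ to be a difference of convex functions \cite{CJPS}.
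\end{remark}

Under Carleman's condition, the feedback perturbations exhaust all competitors.

\begin{theorem}[\textsf{Every curve of finite action is a perturbed flow}]\label{T4}
Under Assumptions \ref{A2}, let $\mu$ be a curve of finite action, with score $a$ and tangent velocity $v$. There is a feedback perturbation with drift $\beta=-v-\frac12a$ whose marginals are $\mu(t)$, $0\le t\le T$. In particular, the trajectorial identity \eqref{main} holds along $\mu$.
\end{theorem}

The backward martingale behind these identities is due to Fontbona and Jourdain \cite{FJ}. For extensions to other dynamics, see \cite{KMS,TY}. The use of finite entropy in time reversal is F\"ollmer's \cite{Foe}. It was extended to $\mathcal{C}^1$ potentials in \cite{CCGL}, and for such potentials \eqref{main} follows quickly from that work. Representing a divergence by a forward and a backward integral is a known device; see \cite{Nak,Sto}.

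Theorem \ref{T4} is an existence theorem of Carlen's type \cite{Car}. We follow the entropy minimization approach of Cattiaux and L\'eonard \cite{CL94,CL96}, which goes back to \cite{DG}. The new difficulty is that \eqref{ce} is tested on smooth functions, whereas the functions produced by the semigroup $\e^{tL}$ are rough. By Theorem \ref{T2} and the proof below, the conclusion of Theorem \ref{T4} can fail without (iv).

\subsection{Important consequences}

Taking expectations in \eqref{main} gives the following.

\begin{corollary}\label{C1}
Under Assumptions \ref{A1}, every feedback perturbation satisfies, for $s\le t$,
\[
H(P^\beta(t)\,|\,\Q)-H(P^\beta(s)\,|\,\Q)=-\tfrac12\int_s^t\ip{a}{a+2\beta}_{L^2(P^\beta(u))}\dd u .
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T1} from Theorems \ref{T3} and \ref{T4}]
Part (a) is Corollary \ref{tan} below. For (b), apply Corollary \ref{C1} with $\beta=-v-\frac12a$. This gives the derivative of the entropy, and \eqref{edp} follows by completing the square. If \eqref{edp} vanishes, then $\beta=0$ and $\mu$ is the Fokker--Planck flow. Conversely, that flow has velocity $-\frac12a$, which is tangent by (a). This also proves the last sentence of (c).

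For \eqref{ug}, we may assume that the right-hand side is finite and that $\mu$ is parametrized by arc length $r$. Put $\varsigma=1+\sqrt{I(\mu(r)\,|\,\Q)}$ and change time by $\mathrm{d}\tau=\mathrm{d}r/\varsigma$. The new curve has speed $\varsigma$, and $\int\varsigma^2\dd\tau=\int\varsigma\dd r<\infty$. So it has finite action, and (b) together with the Cauchy--Schwarz inequality gives \eqref{ug}.
\end{proof}

\subsection{Ramifications}

Under Assumptions \ref{A1} alone, even the formula for the speed of the flow in \cite[Theorem 3.1]{KST} can fail.

\begin{proposition}\label{P1}
There are a potential on $\R^2$ and an initial distribution satisfying Assumptions \ref{A1} with the following property. For every $t\ge0$, the score of $P(t)$ is square-integrable but not tangent. Moreover, $|P'|(t)<\frac12\sqrt{I(P(t)\,|\,\Q)}$ for almost every $t$.
\end{proposition}

We do not determine the optimal condition for the speed formula alone. Nor do we study the exceptional times: our differential statements hold at almost every time along each curve.

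\section{Details and proofs}\label{s4}

Assumptions \ref{A1} are in force. In this section we write $\E$ for $\E_{\PP^\beta}$ and drop the superscript from $\ell^\beta$ and $P^\beta$.

\subsection{Some preliminaries}\label{s41}

Let $f\in\dom L$ and $f_u=\e^{(t-u)L}f$. Apply \eqref{ito} on each interval of a partition of $[s,t]$, with $f_u$ frozen, and let the mesh tend to zero. Since $u\mapsto f_u$ is continuous in $\dom L$ and $\partial_uf_u=-Lf_u$, we obtain in $L^2(\QQ)$
\[
f(X(t))=f_s(X(s))+\int_s^t\ip{\nabla f_u(X(u))}{\mathrm{d}W}.
\]
By density and induction, every product $\prod_if_i(X(t_i))$ with $f_i\in L^2(\Q)\cap L^\infty(\Q)$ is the sum of a function of $X(0)$ and a stochastic integral. These products are total in $L^2(\QQ)$. Hence $W$ has the predictable representation property, and by symmetry so does $\Wb$.

Let $\PP^\beta=Z\,\QQ$ be a probability measure and put $Z(s,t)=\E_\QQ[Z\,|\,\F(s,t)]$. Girsanov's theory \cite{Foe,Leo} now provides a forward drift $\beta$ and a backward drift $\gamma$ such that, $\PP^\beta$-almost surely,
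\begin{align}
Z(0,t)&=\ell(0,X(0))\exp\Big(-\int_0^t\ip{\beta}{\mathrm{d}W}-\tfrac12\int_0^t|\beta|^2\dd u\Big),\label{gf}\\
Z(t,T)&=\ell(T,X(T))\exp\Big(\int_t^T\ip{\gamma}{\mathrm{d}\Wb}-\tfrac12\int_t^T|\gamma|^2\dd u\Big).\label{gb}
\end{align}
The process $\mathrm{d}\Wb{}^\beta=\mathrm{d}\Wb-\gamma\dd u$ is a backward $\PP^\beta$-Brownian motion. Moreover, with values in $[0,\infty]$,
\begin{equation}\label{ent}
\E\log\frac{Z(0,t)}{Z(0,s)}=\tfrac12\,\E\int_s^t|\beta|^2\dd u,\qquad
\E\log\frac{Z(s,T)}{Z(t,T)}=\tfrac12\,\E\int_s^t|\gamma|^2\dd u .
\end{equation}

Call $f$ \emph{regular} if $f\in\dom L$ and both $f$ and $Lf$ are bounded. For regular $f$ and $h\in\Cc$,
\begin{equation}\label{div}
\int_s^th\ip{\nabla f}{\mathrm{d}W}+\int_s^th\ip{\nabla f}{\mathrm{d}\Wb}=-\int_s^t\big(2hLf+\ip{\nabla h}{\nabla f}\big)(X)\dd u .
\end{equation}
Indeed, approximate the two integrals by Riemann sums, in which $h(X)$ is evaluated at left and right endpoints respectively. Then use \eqref{ito} and its reversal. Besides terms which converge to $-2\int hLf\dd u$, one obtains minus the discrete covariation of $h(X)$ and $f(X)$. This covariation converges to $\int\ip{\nabla h}{\nabla f}\dd u$, since terms of zero energy do not contribute.

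\subsection{Time reversal}

\begin{lemma}\label{rev}
Let $\PP^\beta$ be a perturbation, not necessarily of feedback type, and let $\mathcal{H}=L^2(\mathrm{d}t\,P(t);\R^n)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For every $t$, the marginal $P(t)$ lies in $\Pt$ and has finite entropy. Also $\E\int_0^T|\gamma|^2\dd u<\infty$.
\item We have $\int_0^TI(P(t)\,|\,\Q)\dd t<\infty$.
\item The fields $\one_{(s,t]}(u)\,h(x)\nabla f(x)$, with $f$ regular and $h\in\Cc$, span a dense subspace of $\mathcal{H}$.
\item For almost every $u$, we have $\E[\gamma(u)-\beta(u)\,|\,X(u)]=a(u,X(u))$. The marginals solve \eqref{ce} with $v=-\frac12a-\hat\beta$, where $\hat\beta(u,x)=\E[\beta(u)\,|\,X(u)=x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{gf}, $\log Z$ is $\PP^\beta$-integrable. Let $X^*,W^*,\Wb{}^*$ be the suprema of the norms of the three processes. Formula \eqref{lz} gives $X^*\le|X(0)|+W^*+\Wb{}^*$, and therefore
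\[
U:=\varepsilon(X^*)^2-6\varepsilon|X(0)|^2\le\Big(6\varepsilon(W^*)^2-\tfrac\varepsilon2|X(0)|^2\Big)+\Big(6\varepsilon(\Wb{}^*)^2-\tfrac\varepsilon2|X(T)|^2\Big).
\]
Under $\QQ$, the motion $W$ is independent of $X(0)$ and $\Wb$ is independent of $X(T)$. Since $q\le1$, the Cauchy--Schwarz inequality gives $\int\e^U\dd\QQ<\infty$ for small $\varepsilon$. From $U\le\log Z+\e^U/Z$ we deduce $\E(X^*)^2<\infty$.

Now write $\log Z=\log\ell(t,X(t))+\log\big(Z/\ell(t,X(t))\big)$. The first summand has an integrable negative part because $P(t)\in\Pt$. So does the second, because $\ell(t,X(t))\,\QQ$ is a probability measure. Hence both are integrable. For $t=T$, the second identity in \eqref{ent} gives the claim on $\gamma$.

\smallskip
(b) Put $\phi_t=\sqrt{\ell(t,\cdot)}$ and $Y=\E_\QQ[Z\,|\,X(s),X(t)]$. By the Markov property, the law of $(X(s),X(t))$ under $Z(0,s)\,\QQ$ has density $\ell(s,X(s))$ relative to its law under $\QQ$. Relative entropy decreases under projection and dominates the squared Hellinger distance. So \eqref{ent} gives
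\[
\|\sqrt Y-\phi_s(X(s))\|_{L^2(\QQ)}^2\le\tfrac12\,\E\int_s^t|\beta|^2\dd u .
\]
The same bound holds for $\phi_t(X(t))$, with $\gamma$ in place of $\beta$. The orthogonal projection of $\phi_s(X(s))$ onto the functions of $X(t)$ is $(\e^{(t-s)L}\phi_s)(X(t))$. Hence
\[
\|\phi_s\|^2_{L^2(\Q)}-\|\e^{(t-s)L}\phi_s\|^2_{L^2(\Q)}\le\|\phi_s(X(s))-\phi_t(X(t))\|_{L^2(\QQ)}^2\le\E\int_s^t(|\beta|^2+|\gamma|^2)\dd u .
\]
Divide by $t-s$ and let $t\downarrow s$. By the spectral theorem, for almost every $s$ we have $\phi_s\in\D$ and $\int|\nabla\phi_s|^2\dd\Q\le\E(|\beta(s)|^2+|\gamma(s)|^2)$.

\smallskip
(c) For regular $f$, the process $N=\int\ip{\nabla f(X)}{\mathrm{d}W}$ is bounded by a constant $c$, by \eqref{ito}. We have $\langle N\rangle=N^2-2\int N\dd N$ and $\mathrm{d}W=\mathrm{d}W^\beta-\beta\dd u$. For a stopping time $\tau$ at which $\langle N\rangle$ is bounded, this gives
\[
\E\langle N\rangle(\tau)\le c^2+2c\,\big(\E\langle N\rangle(\tau)\big)^{1/2}\Big(\E\int_0^T|\beta|^2\dd u\Big)^{1/2}.
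\]
Thus $\E\langle N\rangle(T)<\infty$, that is, $\nabla f\in\mathcal{H}$.

If $g\in\mathcal{H}$ is orthogonal to all the fields in (c), then $\ip{g}{\nabla f}=0$ almost everywhere, for each regular $f$. For $f_0\in\Cc$, the functions $\lambda(\lambda-L)^{-1}f_0$ are regular and converge to $f_0$ in $\D$ as $\lambda\to\infty$. Hence $\ip{g}{\nabla f_0}=0$ almost everywhere, and so $g=0$.

\smallskip
(d) Take expectations in \eqref{div}. By (a) and (c), the left-hand side gives $\E\int_s^th\ip{\nabla f}{\gamma-\beta}\dd u$. For almost every $u$, the function $h(\ell\wedge k)$ belongs to $\D$, and
\[
-\int\big(2hLf+\ip{\nabla h}{\nabla f}\big)(\ell\wedge k)\dd\Q=\int_{\{\ell<k\}}h\ip{\nabla f}{a}\dd P(u).
\]
Letting $k\to\infty$, we see that the right-hand side of \eqref{div} has expectation $\E\int_s^th\ip{\nabla f}{a}\dd u$. The first claim now follows from (c). The second follows by taking expectations in \eqref{lz} with $f\in\Cc$, which gives the velocity $-\frac12\E[\beta+\gamma\,|\,X(u)]$.
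\end{proof}

\subsection{The proof of Theorem \ref{T3}}

The assertions about the marginals follow from Lemma \ref{rev}.

\step{1} \emph{The density on a subinterval.} Let $\mathcal{E}(s,t)$ equal $\exp(-\int_s^t\ip{\beta}{\mathrm{d}W}-\frac12\int_s^t|\beta|^2\dd u)$ on the set $\{\int_s^t|\beta|^2\dd u<\infty\}$, and zero elsewhere. As $\beta$ is of feedback type, $\mathcal{E}(s,t)$ is $\F(s,t)$-measurable. It is also multiplicative in the time interval.

By \eqref{gf}, $Z(0,t)=\ell(0,X(0))\,\mathcal{E}(0,t)$ on $\{Z(0,t)>0\}$. The right-hand side has $\QQ$-integral at most one, so the equality holds $\QQ$-almost everywhere. Hence $Z(0,t)=Z(0,s)\,\mathcal{E}(s,t)$, and the Markov property gives
\begin{equation}\label{sub}
Z(s,t)=\ell(s,X(s))\,\mathcal{E}(s,t).
\end{equation}

\step{2} \emph{The backward drift.} Fix $t$. By \eqref{sub},
\[
Z(s,T)/Z(t,T)=Z(s,t)/\ell(t,X(t))\qquad\text{for } s\le t .
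\]
Apply \eqref{gb} to $\PP^\beta$ and to its restriction to $[0,t]$, and compare the martingale parts. We find that $\gamma$ agrees on $[0,t]$ with the backward drift of the restriction.

Therefore, for almost every $u$ and every rational $t>u$, the variable $\gamma(u)$ is $\PP^\beta$-almost surely equal to an $\F(u,t)$-measurable one. Taking the upper limit of these versions as $t\downarrow u$, and using Blumenthal's zero--one law under $\QQ$, we see that $\gamma(u)$ is a function of $X(u)$. Lemma \ref{rev}(d) now gives $\gamma=a+\beta$.

\step{3} \emph{The identity.} Equate the logarithms of the two expressions \eqref{sub} and \eqref{gb} for $Z(t,T)$. The left-hand side of \eqref{main} then equals
\begin{align*}
&\int_t^T\ip{\beta}{\mathrm{d}W}+\int_t^T\ip{a+\beta}{\mathrm{d}\Wb}+\tfrac12\int_t^T\big(|\beta|^2-|a+\beta|^2\big)\dd u\\
&\qquad=A^\beta(t)+\int_t^T\ip{a}{\mathrm{d}\Wb}-\int_t^T\big(\tfrac12|a|^2+\ip{a}{\beta}\big)\dd u .
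\end{align*}
Substituting $\mathrm{d}\Wb=\mathrm{d}\Wb{}^\beta+(a+\beta)\dd u$ yields \eqref{main}. Square-integrability of $M^\beta$ is Lemma \ref{rev}(b).

\step{4} \emph{The term $A^\beta$.} For $g\in\mathcal{H}$, define $A^g$ like $A^\beta$, with $g$ as the integrand. Then
\[
A^g(t)=\int_t^T\ip{g}{\mathrm{d}W^\beta}+\int_t^T\ip{g}{\mathrm{d}\Wb{}^\beta}+\int_t^T\ip{g}{a}\dd u ,
\]
which gives the expectation of $A^\beta$. Along any partition, the squared increments of the sum of the two stochastic integrals have total expectation at most $4\|g\|_{\mathcal{H}}^2$. The third term is absolutely continuous.

If $g$ lies in the dense subspace of Lemma \ref{rev}(c), then $A^g$ is absolutely continuous, by \eqref{div}. Write $A^\beta=A^g+A^{\beta-g}$ and let $g\to\beta$. It follows that the sum of the squared increments of $A^\beta$ tends to zero in probability with the mesh. \qed

\section{The Wasserstein transport}\label{s5}

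Assumptions \ref{A2} are in force. Condition (iv) enters only through the next lemma, which is related in spirit to the Markov uniqueness theorem of \cite{RZ}.

\subsection{An approximation lemma}

Let $0\le\phi\in\D$ and $P=\phi^2\Q$. Call $u\in\D$ \emph{$P$-approximable} if there are $f_j\in\Cc$ with $f_j\to u$ and $\nabla f_j\to\nabla u$ in $L^2(P)$. Compactly supported Lipschitz functions have this property, by mollification.

\begin{lemma}\label{app}
Let $\eta\in\mathcal{C}^1([0,\infty))$ vanish on $[k,\infty)$, and let $\chi\in\D$ be bounded. Then $u=\chi\,\eta(\phi)$ is $P$-approximable.
\end{lemma}

\begin{proof}
\step{1} \emph{Reductions.} Approximate $\chi$, in $\D$ and almost everywhere, by uniformly bounded $\chi_j\in\Cc$. The functions $(\chi_j-\chi)\eta(\phi)$ and their gradients tend to zero in $L^2(\Q)$. They vanish on $\{\phi>k\}$, so they also tend to zero in $L^2(P)$. Using a partition of unity, we may thus assume that $\chi\in\Cc(B)$ for a ball $B$ as in (iv).

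Multiplying $\phi$ by a cutoff equal to one near the support of $\chi$, we may also assume that $\phi$ has compact support in $B$. Then $|\nabla\phi|=\e^\Psi h$ with $h\in L^2(B,\mathrm{d}x)$. All the norms in (iv) are finite, so $\phi\in W^{1,s}(\R^n)$ for every $s<2$.

Fix $r=\max\{1,2n/(n+2)\}$ and $s\in(r,2)$. Let $\mathcal{M}g$ be the $r$-th root of the centered Hardy--Littlewood maximal function of $|g|^r$. The operator $\mathcal{M}$ is sublinear, of weak type $(r,r)$, and bounded on $L^2$. Put $G=\mathcal{M}|\nabla\phi|$, and let $E_m$ be the closed set $\{G\le2^m\}$. Below, $C$ may depend on all the data, but not on $m$.

\step{2} \emph{Lipschitz truncation.} Apply the Sobolev--Poincar\'e inequality on concentric dyadic balls and sum. For the precise representative of $\phi$, this gives
\begin{equation}\label{sp}
\frac1{|B(y,\varrho)|}\int_{B(y,\varrho)}|\phi-\phi(y)|^2\dd x\le C\varrho^2G(y)^2\qquad\text{whenever }G(y)<\infty .
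\end{equation}
In particular, $\phi$ is $C_12^m$-Lipschitz on $E_m$, for some constant $C_1$. We take its largest extension,
\[
\phi_m(x)=\inf_{y\in E_m}\big\{\phi(y)+C_12^m|x-y|\big\},
\]
and put $S_m=\{\phi_m<k\}\setminus E_m$. We claim that
\begin{equation}\label{bad}
P(S_m)\le C\,|E_m^c| .
\end{equation}

Let $x\in S_m$, let $z$ be a nearest point of $E_m$, and put $d=|x-z|>0$. As $\phi\ge0$, we have $C_12^md\le\phi_m(x)<k$. Hence $\phi(z)=\phi_m(z)<2k$. Applying \eqref{sp} on $B(z,6d)$, we get $\int_{B(x,5d)}\phi^2\le C|B(x,d)|$. The balls $B(x,d)$ lie in $E_m^c$ and have bounded radii. Vitali's covering lemma and $q\le1$ now give \eqref{bad}.

The Lipschitz function $u_m=\chi\,\eta(\phi_m)$ agrees with $u$ on $E_m$. Therefore, almost everywhere,
\begin{equation}\label{err}
|u_m-u|+|\nabla u_m-\nabla u|\le(C+|\nabla u|)\one_{E_m^c}+C\,2^m\one_{S_m}.
\end{equation}

\step{3} \emph{The size of $E_m^c$.} Define $\Lambda$ by $\Lambda^{1-r/s}=8$, and choose an integer $i_0$ with $2^{i_0/2}\ge\Lambda$. For $m\ge i_0$, put
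\[
K_m=\Lambda\min_{i_0\le i\le m}2^{(m-i)/2}\,\|\e^\Psi\|_{L^i(B)},\qquad\lambda_m=2^m/K_m .
\]
Then $\inf_mK_m>0$ and $\lambda_{m+1}\ge\sqrt2\,\lambda_m$. Condition (iv) gives $\sum_m1/K_m=\infty$. Chebyshev's inequality, with the minimizing exponent $i$, shows that $V_m=B\cap\{\e^\Psi>K_m\}$ satisfies
\[
|V_m|\le\Lambda^{-i}\,2^{-i(m-i)/2}\le\Lambda^{-m}.
\]
We have $G\le K_m\mathcal{M}h+\mathcal{M}(|\nabla\phi|\one_{V_m})$, and $\int_{V_m}|\nabla\phi|^r\le C8^{-m}$ by H\"older's inequality. Hence
\[
|E_m^c|\le|\{\mathcal{M}h>\lambda_m/2\}|+C8^{-m}.
\]
Since $\lambda_m$ grows geometrically and $\lambda_m\le C2^m$, it follows that $\sum_m\lambda_m^2|E_m^c|\le C\|\mathcal{M}h\|_{L^2}^2+C<\infty$.

Put $\Xi=\sum_m\lambda_m\one_{S_m}$. Geometric growth also gives $\Xi^2\le C\sum_m\lambda_m^2\one_{S_m}$. By \eqref{bad}, we conclude that $\Xi\in L^2(P)$.

\step{4} \emph{Averaging over the levels.} For $i_0\le m_0<m_1$, put
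\[
\Sigma=\sum_{m=m_0}^{m_1}\frac1{K_m},\qquad U=\frac1\Sigma\sum_{m=m_0}^{m_1}\frac{u_m}{K_m}.
\]
The function $U$ is Lipschitz with compact support. By \eqref{err},
\[
|U-u|+|\nabla U-\nabla u|\le(C+|\nabla u|)\one_{E_{m_0}^c}+C\,\Xi/\Sigma .
\]
Let first $m_1\to\infty$, so that $\Sigma\to\infty$, and then $m_0\to\infty$. The right-hand side tends to zero in $L^2(P)$.
\end{proof}

\begin{corollary}\label{tan}
If $P\in\Pt$ has finite Fisher information, then its score is tangent at $P$.
\end{corollary}

\begin{proof}
Choose $\eta_k\in\mathcal{C}^1([0,\infty))$, vanishing near infinity, with $0\le z\eta_k'(z)\le2$ and $z\eta_k'(z)\to2$ for each $z>0$. Let $\chi\in\Cc$ equal one near the origin, and put $\chi_R=\chi(\cdot/R)$. By Lemma \ref{app}, the field $\nabla(\chi_R\,\eta_k(\phi))$ is tangent. As $R\to\infty$, it converges in $L^2(P)$ to $\frac12\phi\,\eta_k'(\phi)\,a$. As $k\to\infty$, the latter converges to $a$.
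\end{proof}

\subsection{The proof of Theorem \ref{T4}}

We prolong $\mu$ to $[-1,T]$ by running the Fokker--Planck flow from $\mu(0)$ in the negative direction of time. By Theorem \ref{T3}, the prolonged curve has finite action, and its entropy is finite on $[-1,0]$. We then extend it periodically to $\R$ by reflection.

Let $v$ be the tangent velocity, let $\ell(u)$ be the density, and put $b=v+\frac12a$. We write $\|\cdot\|_u$ for the norm of $L^2(\mu(u))$. Let $\mathcal{T}\subset(-1,T)$ be the set of Lebesgue points of the map $u\mapsto\ell(u)\in L^1(\Q)$. It has full measure.

\step{1} \emph{Smoothing in time.} Let $\theta_\varepsilon(u)=\e^{-|u|/\varepsilon}/(2\varepsilon)$, and define, by convolution in time,
\[
\ell_\varepsilon=\theta_\varepsilon*\ell,\qquad J_\varepsilon=\theta_\varepsilon*(\ell v),\qquad G_\varepsilon=\theta_\varepsilon*(\ell b).
\]
The map $u\mapsto\ell_\varepsilon(u)\in L^1(\Q)$ is $\mathcal{C}^1$, and $|\partial_u\ell_\varepsilon|\le\ell_\varepsilon/\varepsilon$.

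We have $\phi_\varepsilon=\sqrt{\ell_\varepsilon}\in\D$ and $\nabla\ell_\varepsilon:=2\phi_\varepsilon\nabla\phi_\varepsilon=\theta_\varepsilon*(\ell a)$. For finite averages this is the chain rule for the Euclidean norm. The general case follows by approximating $u\mapsto\sqrt{\ell(u)}\in\D$ by simple functions. Thus $G_\varepsilon=J_\varepsilon+\frac12\nabla\ell_\varepsilon$. By Jensen's inequality,
\[
\int\frac{|G_\varepsilon|^2}{\ell_\varepsilon}\dd\Q\le\theta_\varepsilon*\|b\|^2,
\]
and similarly for $J_\varepsilon$ and $\nabla\ell_\varepsilon$, with $v$ and $a$ in place of $b$.

At each time $u$, equation \eqref{ce} gives
\begin{equation}\label{test}
\int f\,\partial_u\ell_\varepsilon\dd\Q=\int\ip{\nabla f}{J_\varepsilon}\dd\Q
\end{equation}
for $f\in\Cc$. By the bounds above, \eqref{test} extends to all $\ell_\varepsilon(u)\Q$-approximable functions $f$.

\step{2} \emph{A two-time inequality.} We claim that, for $s<t$ in $\mathcal{T}$ and $g\in L^2(\Q)\cap L^\infty(\Q)$,
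\begin{equation}\label{two}
\int g\dd\mu(t)-\int\log\big(\e^{(t-s)L}\e^g\big)\dd\mu(s)\le\tfrac12\int_s^t\|b\|_u^2\dd u .
\end{equation}
Put $\psi_u=1+\e^{(t-u)L}(\e^g-1)$ and $\varphi_u=\log\psi_u$. Then $|\varphi_u|\le\|g\|_\infty$. For $u<t$ we have $\varphi_u\in\D$, and $\partial_u\varphi=-L(\psi-1)/\psi$ in $L^2(\Q)$. Hence, for bounded $\zeta\in\D$,
\begin{equation}\label{hjb}
\int\zeta\,\partial_u\varphi\dd\Q=\tfrac12\int\big(\ip{\nabla\zeta}{\nabla\varphi}-\zeta|\nabla\varphi|^2\big)\dd\Q .
\end{equation}

Let $\Gamma$ be smooth, concave and non-decreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Put $\Gamma_k=k\,\Gamma(\cdot/k)$. By Lemma \ref{app}, we may take $f=\Gamma_k'(\ell_\varepsilon)\varphi$ in \eqref{test}. In \eqref{hjb} we take $\zeta=\Gamma_k(\ell_\varepsilon)$. Adding the two identities gives
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}u}\int\Gamma_k(\ell_\varepsilon)\varphi\dd\Q
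&=\int\Big(\Gamma_k'(\ell_\varepsilon)\ip{G_\varepsilon}{\nabla\varphi}-\tfrac12\Gamma_k(\ell_\varepsilon)|\nabla\varphi|^2\Big)\dd\Q
+\int\Gamma_k''(\ell_\varepsilon)\,\varphi\,\ip{J_\varepsilon}{\nabla\ell_\varepsilon}\dd\Q\\
&\le\tfrac12\int\frac{|G_\varepsilon|^2}{\ell_\varepsilon}\dd\Q+C\|g\|_\infty\int_{\{\ell_\varepsilon\ge k\}}\frac{|J_\varepsilon|\,|\nabla\ell_\varepsilon|}{\ell_\varepsilon}\dd\Q .
\end{align*}
Here we used $z\,\Gamma_k'(z)^2\le\Gamma_k(z)$ and $z\,|\Gamma_k''(z)|\le C\one_{\{z\ge k\}}$.

Integrate over $[s,t]$ and let $k\to\infty$. The last term disappears by dominated convergence. Then let $\varepsilon\to0$. Since $\ell_\varepsilon\to\ell$ in $L^1(\Q)$ at the times $s$ and $t$, we obtain \eqref{two}.

\step{3} \emph{A path measure with the given marginals.} Fix $t_0\in\mathcal{T}\cap(-1,0)$. We work on the time interval $[t_0,T]$, with the probability measure $\QQ_0=\ell(t_0,X(t_0))\,\QQ$. Put $\alpha=\frac12\int_{t_0}^T\|b\|_u^2\dd u$.

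Take times $t_0<t_1<\dots<t_N$ in $\mathcal{T}$ and functions $f_0,\dots,f_N\in L^2(\Q)\cap L^\infty(\Q)$. Define $g_N=f_N$ and $g_i=f_i+\log(\e^{(t_{i+1}-t_i)L}\e^{g_{i+1}})$. These functions lie in the same class. Sum the inequalities \eqref{two} over the intervals $[t_i,t_{i+1}]$, and use $\int g_0\dd\mu(t_0)\le\log\int\e^{g_0}\dd\mu(t_0)$. This gives
\begin{equation}\label{dual}
\sum_{i=0}^N\int f_i\dd\mu(t_i)-\log\E_{\QQ_0}\exp\sum_{i=0}^Nf_i(X(t_i))\le\alpha .
\end{equation}
By bounded convergence, \eqref{dual} extends to all bounded continuous $f_i$.

Consider the minimum of $H(\,\cdot\,|\,\QQ_0)$ over the path measures with prescribed marginals at $t_0,\dots,t_N$, as a function of these marginals. It is convex, and it is weakly lower semicontinuous because relative entropy has weakly compact sublevel sets. By the Gibbs variational principle, its Legendre transform is the logarithmic term in \eqref{dual}. The Fenchel--Moreau theorem therefore yields a path measure with entropy at most $\alpha$ and with marginals $\mu(t_0),\dots,\mu(t_N)$.

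By compactness, a single measure $\PP^\beta$ with $H(\PP^\beta\,|\,\QQ_0)\le\alpha$ has the marginal $\mu(t)$ for every $t\in\mathcal{T}\cap[t_0,T]$. By weak continuity, this holds for every $t\in[t_0,T]$. In view of \eqref{ent}, $\PP^\beta$ is a perturbation, and
\begin{equation}\label{en}
\E_{\PP^\beta}\int_{t_0}^T|\beta(u)|^2\dd u\le\int_{t_0}^T\|b\|_u^2\dd u .
\end{equation}

\step{4} \emph{Identification of the drift.} By Lemma \ref{rev}(d), the field $\hat v=-\frac12a-\hat\beta$ also solves \eqref{ce}. So $\hat v-v$ is orthogonal to the tangent space at almost every time, while $b$ is tangent by Corollary \ref{tan}. Since $-\hat\beta=b+(\hat v-v)$,
\[
\E_{\PP^\beta}|\beta(u)|^2=\E_{\PP^\beta}\big|\beta(u)-\hat\beta(u,X(u))\big|^2+\|b\|_u^2+\|\hat v-v\|_u^2 .
\]
Comparison with \eqref{en} forces $\beta(u)=-b(u,X(u))$. By \eqref{sub}, the restriction of $\PP^\beta$ to $[0,T]$ is the required feedback perturbation. \qed

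\section{The counterexamples}\label{s6}

Both examples use intervals ordered like the rationals. Let $(r_j)_{j\ge1}$ enumerate the rationals of $(0,1)$. Given summable lengths $l_j>0$, put
\begin{equation}\label{gaps}
x_j=\sum_{i:\,r_i<r_j}l_i,\qquad G_j=(x_j,x_j+l_j),\qquad D=\Big[0,\sum_jl_j\Big]\setminus\bigcup_jG_j .
\end{equation}
The \emph{gaps} $G_j$ are disjoint, and $D$ is a compact null set. Both endpoints of each gap are limits of other gaps.

\subsection{The proof of Theorem \ref{T2}}

We build a chain of cells in the plane, one above each gap. Under $\Q$ the cells are insulated from each other, so a density may take a different constant value on each of them and still have bounded Fisher information. We choose these values so that the resulting measure is uniform on the cells. Mass can then cross the chain at a small Wasserstein cost.

Points of $\R^2$ are written $(x,y)$. The constants $C$ do not depend on the parameter $\theta$ introduced in Step 2.

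\step{1} \emph{Two gauges and a Cantor set.} By Cauchy's condensation test, $\sum_i2^i/\kappa_{2^i}<\infty$. Choose $0<c_i\uparrow\infty$ with $\sum_ic_i2^i/\kappa_{2^i}<\infty$. For $0<r\le1$, define
\[
\omega(r)=c\sum_{i\ge0}\frac{r^{2^{-i-3}}}{\kappa_{2^i}},\qquad\nu(r)=c'\sum_{i\ge0}\frac{c_i\,r^{2^{-i-3}}}{\kappa_{2^i}},
\]
with $c$ and $c'$ chosen so that $\omega(1)=\nu(1)=1$. Both functions are increasing. We have $\nu(\lambda r)\ge\lambda^{1/8}\nu(r)$ for $\lambda\le1$, and $\omega(r)/\nu(r)\to0$ as $r\to0$. Keeping only the term of $\omega$ with $2^i\le m<2^{i+1}$, we get
\begin{equation}\label{mom}
\omega(r)^{-m}\le(\kappa_m/c)^m\,r^{-1/4}.
\end{equation}
The function $\mathsf{R}(r)=\int_0^r\nu(\varrho)\,\mathrm{d}\varrho/\varrho$ is finite. It satisfies $\mathsf{R}(r/2)\ge\mathsf{R}(r)/2$ and $\mathsf{R}(r)\ge\nu(r)/C\ge r^{1/8}/C$.

Let $N_k$ be the largest power of $2$ not exceeding $1/\nu(4^{-k})$. Then $N_0=1$ and $N_{k+1}\in\{N_k,2N_k\}$. Starting from $[0,1]$, replace each of the $N_k$ intervals of generation $k$ by its first quarter if $N_{k+1}=N_k$, and by its first and last quarters otherwise. Let $K$ be the limit set and $\sigma$ its natural probability measure. With $\rho(y)=\dist(y,K)$, we have for $0<r\le1$
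\begin{equation}\label{cantor}
\sigma([y-r,y+r])\le C\nu(r),\qquad|\{\rho\le r\}|\le Cr/\nu(r).
\end{equation}
A dyadic decomposition now gives, as $r\to0$,
\[
\mathsf{S}(r):=\int_{\{0<\rho\le r\}}\frac{\omega(\rho)^2}{\rho}\dd y\le C\sum_{k\ge0}\frac{\omega(2^{-k}r)^2}{\nu(2^{-k}r)}=o(\mathsf{R}(r)).
\]

\step{2} \emph{The potential.} Fix $\theta\in(0,1)$. Choose $l_j>0$ so small that, with $M_j=j/\mathsf{R}(l_j)$,
\begin{equation}\label{choice}
\mathsf{R}(l_j)\le\theta2^{-j},\qquad M_j\big(\mathsf{S}(l_j)+\omega(l_j)^2+l_j\big)\le2^{-j},\qquad M_2\ge\e M_1 .
\end{equation}
This is possible because $\mathsf{S}(r)$, $\omega(r)^2$ and $r$ are all $o(\mathsf{R}(r))$. Note that $M_j\ge1$ and $\sum_jl_j\le1$.

Take the gaps \eqref{gaps}, put $\delta(x)=\dist(x,D)$, and define the \emph{cells}
\[
\Omega_j=\{(x,y):x\in G_j,\ \rho(y)<\delta(x)\},\qquad\Omega=\bigcup_j\Omega_j .
\]
Let $q=1/M_j$ on $\Omega_j$, and $q=\omega(\rho\wedge1)^2$ almost everywhere outside $\Omega$. By \eqref{choice}, $\omega(\rho\wedge1)^2\le q\le1$ almost everywhere, and
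\begin{equation}\label{qup}
q\le1/M_j\qquad\text{on }G_j\times\{\rho\le l_j\}.
\end{equation}
The function $\rho^{-1/4}$ is locally integrable, by \eqref{cantor}. So \eqref{mom} shows that $\Psi=-\frac12\log q\ge0$ satisfies the stated bounds on $\|\e^\Psi\|_{L^m(B)}$. By Remark \ref{rem1}, condition (ii) holds.

\step{3} \emph{A density which is constant on each cell.} Let $U$ be an interval with endpoints in $D$, and let $\delta_U(x)$ be the distance to these endpoints. Put
\[
w_U(x,y)=\one_U(x)\min\big\{1,\ (2-\rho(y)/\delta_U(x))^+\big\}.
\]
Its pointwise gradient vanishes almost everywhere outside the set $\{x\in U,\ \delta_U<\rho<2\delta_U\}$. This set does not meet $\Omega$, because $\delta\le\delta_U$. On it we have $|\nabla w_U|\le6/\rho$ and $\rho\le|U|$, and its section at height $y$ has length at most $\rho(y)$. Therefore
\begin{equation}\label{wen}
\int_{\{\rho\le r\}}|\nabla w_U|^2\dd\Q\le36\,\mathsf{S}(r\wedge|U|).
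\end{equation}

We claim that $w_j:=w_{G_j}$ belongs to $\D$, with its pointwise gradient. Choose gaps $G_i$ to the left and $G_{i'}$ to the right of $G_j$, and let them approach $G_j$, so that $i,i'\to\infty$. Let $U$ be the convex hull of $G_i\cup G_{i'}$. Then $w_U\to w_j$ and $\nabla w_U\to\nabla w_j$ in $L^2(\Q)$. This follows from bounded convergence on $\{\rho>r\}$ and from \eqref{wen} on $\{\rho\le r\}$.

It remains to cut off $w_U$ at its two ends. On the outer half of $G_i$, where $\delta_U=\delta$, put
\[
\xi(x)=\big(2\,\mathsf{R}(\delta(x))/\mathsf{R}(l_i/2)-1\big)^+ .
\]
Define $\xi$ in the same way on the outer half of $G_{i'}$, and let $\xi=1$ in between. Since $\xi$ vanishes near the endpoints of $U$, the function $\xi w_U$ is Lipschitz with compact support. By \eqref{wen},
\[
\int(1-\xi)^2|\nabla w_U|^2\dd\Q\le36\,\mathsf{S}(l_i\vee l_{i'})\to0 .
\]
By \eqref{qup} and \eqref{cantor},
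\[
\int_{G_i\times\R}|\xi'|^2w_U^2\dd\Q\le\frac{C}{M_i\,\mathsf{R}(l_i/2)^2}\int_0^{l_i/2}\frac{\nu(r)^2}{r^2}\cdot\frac{r}{\nu(r)}\dd r=\frac{C}{M_i\,\mathsf{R}(l_i/2)}\le\frac{2C}{i},
\]
and likewise for $i'$. Hence $\xi w_U\to w_j$ together with the gradients, which proves the claim.

Now put $\phi=\sum_j\sqrt{M_j}\,w_j$ and $p_0=\phi^2q$. The $j$-th summand vanishes outside $G_j\times\{\rho\le l_j\}$, a set of area at most $3l_j$. By \eqref{qup} we have $p_0\le1$, and $p_0=1$ on $\Omega$. By \eqref{choice} and \eqref{wen},
\[
\mathcal{Z}:=\int p_0\le3,\qquad\int|\nabla\phi|^2\dd\Q\le36,\qquad\int p_0\log^+\phi^2\le3\sum_jl_jM_j<\infty .
\]
Thus $\phi\in\D$, and $p_0/\mathcal{Z}$ is a compactly supported probability density of finite entropy.

\step{4} \emph{Transport along the chain.} Let $\zeta$ be a smooth probability density supported in $[-\frac12,\frac12]$. For $x$ in a gap, put
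\[
\mathsf{m}(x,y)=\int\frac1{\delta(x)}\,\zeta\Big(\frac{y-y'}{\delta(x)}\Big)\,\sigma(\mathrm{d}y').
\]
This function vanishes outside $\Omega$. It satisfies $\int\mathsf{m}\dd y=1$, and $\mathsf{m}\le C\nu(\delta)/\delta$ by \eqref{cantor}. Hence $\iint\mathsf{m}^2\le C\sum_j\mathsf{R}(l_j)\le C\theta$.

Choose smooth probability densities $h_1,h_2$ with compact support in $G_1,G_2$ respectively. Put $g=(h_1(x)-h_2(x))\,\mathsf{m}(x,y)$. This is a Lipschitz function with integral zero and compact support in $\Omega_1\cup\Omega_2$.

For $f\in\Cc(\R^2)$, the function
\[
\bar f(x)=\iint f\big(x,y'+z\delta(x)\big)\,\zeta(z)\dd z\,\sigma(\mathrm{d}y')
\]
is Lipschitz, and $|\bar f'(x)|\le2\int|\nabla f|\,\mathsf{m}\dd y$ for almost every $x$ in the gaps. Since $D$ is a null set,
\[
\Big|\iint fg\Big|=\Big|\int\bar f\,(h_1-h_2)\dd x\Big|\le\sum_j\int_{G_j}|\bar f'|\dd x\le C\sqrt\theta\,\|\nabla f\|_{L^2(\Omega)} .
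\]
By the Riesz representation theorem there is a vector field $J$, vanishing outside $\Omega$, with $g+\dv J=0$ and $\iint|J|^2\le C\theta$.

\step{5} \emph{The curve.} For small $\tau\ge0$, let $\mu_\tau$ have Lebesgue density $(p_0+\tau g)/\mathcal{Z}$. We may assume that $p_0+\tau g\ge\frac12$ on $\Omega$. Then \eqref{ce} holds with $v=J/(p_0+\tau g)$, so the squared speed is at most $C\theta/\mathcal{Z}$.

The function $\sqrt{\phi^2+\tau g/q}-\phi$ has compact support in $\Omega_1\cup\Omega_2$ and Lipschitz constant $O(\tau)$. Hence $I(\mu_\tau\,|\,\Q)\le C/\mathcal{Z}$ for small $\tau$. Finally, as $\tau\to0$,
\[
\mathcal{Z}\,\frac{\mathrm{d}}{\mathrm{d}\tau}H(\mu_\tau\,|\,\Q)=\iint g\,\log(\phi^2+\tau g/q)\longrightarrow\log M_1-\log M_2\le-1 .
\]

In dimension $n>2$, let $\Psi$ be independent of the other coordinates. Multiply $\mu_\tau$ by the square of a fixed, $L^2$-normalized test function of those coordinates. This adds constants to the entropy and to the Fisher information. Since $\mathcal{Z}\le3$, the three estimates persist.

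Put $\mu(t)=\mu_{\lambda t}$. There is a constant $C_0$, independent of $\theta$ and $\lambda$, such that for all sufficiently small $T$,
\[
H(\mu(0)\,|\,\Q)-H(\mu(T)\,|\,\Q)\ge\frac{\lambda T}{2\mathcal{Z}},\qquad\mathcal{A}(\mu)\le\frac{C_0(\theta\lambda^2+1)\,T}{\mathcal{Z}}.
\]
Choosing $\lambda=8C_0$ and $\theta\le\lambda^{-2}$ gives the strict inequality in the theorem. The other inequality is $\alpha^2+\frac14I\ge\alpha\sqrt I$, with $\alpha=|\mu'|$. \qed

\subsection{The proof of Proposition \ref{P1}}

Take $l_j=2\pi\,2^{-j}$ in \eqref{gaps}. In polar coordinates, let $A_j=\{1<r<2,\ \vartheta\in G_j\}$. Put $q=4^{-j}$ on $A_j$ and $q=0$ elsewhere. Condition (ii) holds by Remark \ref{rem1}.

Consider a function of $\vartheta$ which equals one between two gaps $G_i,G_{i'}$ on either side of $G_j$, and falls linearly to zero across them. Its energy is at most $C(2^{-i}+2^{-i'})$. Letting these gaps approach $G_j$, we find that $\one_{A_j}\in\D$, with zero gradient. Hence $\D$ is the orthogonal sum of the spaces $H^1(A_j)$, with weights $4^{-j}$. The semigroup $\e^{tL}$ acts on each sector as the Neumann heat semigroup.

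The sector $A_1$ is a half-annulus. It has a Neumann eigenfunction $u(r)\cos(\vartheta-x_1)$ with $0<u\le\frac12$ and some eigenvalue $-\lambda$. With a normalizing constant $c$, a Fokker--Planck flow is therefore given by
\[
\ell(t,\cdot)=c\,4^j\ \text{ on }A_j\ \ (j\ge2),\qquad\ell(t,\cdot)=4c\,\big(1+\e^{-\lambda t}u(r)\cos(\vartheta-x_1)\big)\ \text{ on }A_1 .
\]
Its entropy and Fisher information are finite, and $p(t,\cdot)\ge c/2$ almost everywhere on the annulus.

The field $J=\one_{\{1<r<2\}}\nabla\vartheta$ is bounded and divergence-free on $\R^2$. So $J/p(t,\cdot)$ belongs to $L^2(P(t))$ and is orthogonal to the tangent space. On the other hand,
\[
\ip{a}{J/p}_{L^2(P(t))}=\int_1^2\frac1r\,\log\frac{1-\e^{-\lambda t}u(r)}{1+\e^{-\lambda t}u(r)}\dd r<0 .
\]
Hence $a$ is not tangent. Subtracting from $-\frac12a$ its component along $J/p$ gives a velocity field of strictly smaller norm for the same curve. This proves the bound on the speed. \qed

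\end{document}
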